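\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{cons}[lem]{Construction}
\newtheorem{taller}[lem]{$\!\!$}
\newcommand{\heading}[1]{\begin{taller}\textbf{#1}\end{taller}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pt}{{\bullet}}
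\newcommand{\id}{\operatorname{id}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Dis}{\operatorname{Dis}}

\begin{document}

\title{\Large\textbf{HEREDITARY CLASSES OF POSET MAPS AND COMODULE BIALGEBRAS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cebrian and Forero attached monoidal decomposition spaces, comodule bialgebras, and operadic categories to species that are covariant in contractions of finite posets. We replace the contractions by an arbitrary class of monotone surjections closed under composition and convex restriction, and give a necessary and sufficient condition for their theorem to hold for a given species. We then list all the classes for which it holds for every species, with the coaction extending the comultiplication. The contractions are the only such class whose fibres are the connected posets, and exactly three classes have all non-empty posets as fibres. The collapse maps, which Cebrian and Forero proposed for this case, are not among the three. If non-negative real coefficients are allowed, the solutions with all fibres form a closed interval together with one further point.
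\end{abstract}

\tableofcontents

\section*{Introduction}

Decomposition spaces, due to G\'alvez, Kock, and Tonks~\cite{GKT1} and, under the name of $2$-Segal spaces, to Dyckerhoff and Kapranov~\cite{DK}, are simplicial groupoids that have an incidence coalgebra. In combinatorics they often come in families, indexed by species with extra functoriality. Two such families go back to Schmitt~\cite{Sch}: restriction species, whose structures can be restricted to subsets, and hereditary species, whose structures can also be pushed along surjections. The first family was extended from sets to posets in~\cite{GKT2}. For the second, Carlier~\cite{Car} proved that every hereditary species yields a monoidal decomposition space, a comodule bialgebra, and an operadic category in the sense of Batanin and Markl~\cite{BM}.

Cebrian and Forero~\cite{CF} carried this theorem over to posets. To do so one must decide which maps of posets take the place of the surjections, and they made two choices. The \emph{contractions} have connected fibres, and account for the comodule bialgebras of Fauvet--Foissy--Manchon~\cite{FFM1} and Calaque--Ebrahimi-Fard--Manchon~\cite{CEM}. The \emph{collapse maps} have arbitrary fibres, and are meant to account for Schmitt's examples.

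In this paper we determine all possible choices. We allow any \emph{hereditary class} of monotone surjections, that is, any class with the closure properties needed to define its species. For an arbitrary species over an arbitrary hereditary class, we prove that the conclusions of~\cite{CF} hold if and only if each layering of an underlying poset, with layers that are allowed as fibres, determines exactly one map in the class (Theorem~\ref{teo:main}). This condition forces the fibres to be of two kinds. A fibre of the first kind is shrunk to a point in the usual way. A fibre of the second kind is shrunk to a point that is then made comparable with every other point.

In the comodule bialgebras of~\cite{Car,CF} the coaction extends the comultiplication. We call a class \emph{saturated} when this happens, and we list explicitly the saturated classes for which the theorem holds for every species (Theorem~\ref{teo:list}). They fall into six infinite families. Exactly one class has the connected posets as its fibres, namely the contractions, and exactly three have all non-empty posets as fibres (Corollary~\ref{coro:four}). Two of these three extend Schmitt's theory.

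The collapse maps are not on the list. In fact the assertion of \cite[Proposition 9.21]{CF}, that their species give comodule bialgebras, fails on a poset with three elements. It holds precisely for the species supported on chains and discrete posets (Corollary~\ref{coro:collapse}). The results of~\cite{CF} on decomposition spaces and operadic categories are not affected. Replacing the collapse maps by the quotient maps repairs the assertion, and brings in non-discrete examples such as acyclic directed graphs.

Finally we allow each monotone surjection to be counted with a non-negative real weight. When all non-empty posets occur as fibres, the solutions are a one-parameter family joining two of the three classes, together with the third class (Theorem~\ref{teo:weights}). The family is built from a variant of the random graph orders of Barak and Erd\H{o}s~\cite{BE}.

Some of the comultiplications involved are known. On posets without further structure, those given by the quotient maps and by the collapse maps are dual to the operads $\circ$ and $\bullet$ of Fauvet, Foissy, and Manchon~\cite{FFM2}. Foissy~\cite{Foi1,Foi2} has developed a general theory of cointeracting bialgebras in species, including existence and uniqueness results for the second coproduct. There the coproducts respect the product of the species, which for posets is the disjoint union, whereas the three classes above do not. We are not aware of an earlier classification of these classes of maps, nor of earlier examples with fibres of the second kind.

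\subsection*{Organisation of the paper}

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:classes} defines hereditary classes and their species. Section~\ref{sec:layer} studies the layering property, and Section~\ref{sec:main} shows that it is necessary and sufficient. Section~\ref{sec:list} classifies the saturated classes, and Section~\ref{sec:weights} treats weights.

\section{Preliminaries}\label{sec:prel}

\heading{Posets}

All posets are finite, subsets carry the induced order, and classes of posets are closed under isomorphism. We write $\pt$ for the one-element poset, $[n]$ for the chain with $n+1$ elements, and $D_n$ for the discrete poset with $n$ elements. The disjoint union is $P\sqcup Q$, and the ordinal sum $P\oplus Q$ places all of $P$ below all of $Q$. Connected posets are non-empty. The \emph{degree} of a non-empty poset is $\deg P=|P|-1$.

A subset $C$ is \emph{convex} if $x\le y\le z$ with $x,z\in C$ implies $y\in C$. A two-element subset is convex exactly when it is a cover $q\lessdot q'$ or an incomparable pair. A \emph{post} is an element comparable with all the others~\cite{BB}. The posets with a post are those of the form $L\oplus\pt\oplus U$.

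Let $f\colon P\to Q$ be a monotone surjection, with fibres $P_q$. If $P$ is non-empty, then
\begin{equation}\label{eq:deg}
\deg P=\deg Q+\sum_{q\in Q}\deg P_q .
\end{equation}
A cover $q\lessdot q'$ \emph{lifts} if $p<p'$ for some $p\in P_q$ and $p'\in P_{q'}$. Passing to a saturated chain, we can then take $p\lessdot p'$. If $q,q'$ are incomparable, or form a cover that does not lift, the preimage of $\{q,q'\}$ is $P_q\sqcup P_{q'}$. We call $f$ a \emph{quotient map} if all covers lift, or equivalently if the order of $Q$ is generated by the image of the order of $P$. Shrinking a non-empty convex subset $B$ to a point gives a quotient map $P\to P/B$ (see~\cite[\S2.2]{FFM2}).

\heading{Layerings}

A \emph{layering} of $P$ is the sequence $\ell=(P_1,\dots,P_n)$ of fibres of a monotone map $P\to\{1<\dots<n\}$. A \emph{cut} is a layering with $n=2$. Layers are convex and may be empty. Every convex subset $B$ occurs in a layering $(L,B,U)$: take for $L$ the elements outside $B$ that lie below some element of $B$.

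Suppose that the layers of $\ell$ are non-empty. An \emph{$\ell$-map} is a monotone map $P\to Q$ sending $P_i$ to $i$, where $Q$ is a partial order on $\{1,\dots,n\}$ contained in the usual order. Thus, up to isomorphism, a layering with an $\ell$-map is the same as a monotone surjection with a linear extension of its target. Every interval of $\{1<\dots<n\}$ is convex in $Q$.

\heading{Decomposition spaces}

A simplicial groupoid $X$ is a \emph{decomposition space} if the squares
\begin{equation}\label{eq:squares}
\begin{tikzcd}
X_{n+1}\arrow[r,"d_{i+1}"]\arrow[d,"d_\bot"']&X_n\arrow[d,"d_\bot"]\\
X_n\arrow[r,"d_i"']&X_{n-1}
\end{tikzcd}
\qquad
\begin{tikzcd}
X_{n+1}\arrow[r,"d_{i}"]\arrow[d,"d_\top"']&X_n\arrow[d,"d_\top"]\\
X_n\arrow[r,"d_i"']&X_{n-1}
\end{tikzcd}
\end{equation}
are homotopy pullbacks for $0<i<n$ (see \cite[\S3]{GKT1} and~\cite{unital}). This means that they induce equivalences between the homotopy fibres of the horizontal maps. A decomposition space is \emph{monoidal} if it has a monoidal structure whose structure maps are culf, that is, cartesian on inner faces and degeneracies~\cite[\S9]{GKT1}.

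\heading{Comodule bialgebras}

We work over $\mathbb{Q}$, and over $\mathbb{R}$ in Section~\ref{sec:weights}. Let $B$ be a commutative bialgebra and $(C,\Delta,\epsilon)$ a coalgebra. A coaction $\gamma\colon C\to B\otimes C$ makes $C$ a \emph{comodule coalgebra} if $(\id\otimes\epsilon)\gamma=\epsilon\cdot1_B$ and
\begin{equation}\label{eq:coint}
(\id\otimes\Delta)\,\gamma=m_{13}\,(\gamma\otimes\gamma)\,\Delta ,
\end{equation}
where $m_{13}$ multiplies the two factors in $B$. A \emph{comodule bialgebra} is a bialgebra that is a comodule coalgebra with $\gamma$ an algebra map. The symmetric algebra of a comodule coalgebra is a comodule bialgebra, since all the axioms are equalities of algebra maps.

\section{Hereditary classes and their species}\label{sec:classes}

\begin{defi}
A \emph{hereditary class} is a class $\E$ of monotone surjections that contains the isomorphisms, is closed under composition, and contains the restriction $f^{-1}(C)\to C$ of each member $f\colon P\to Q$ to each convex subset $C\subseteq Q$.

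We write $\F$ for the class of posets $P$ such that $P\to\pt$ is in $\E$. These are exactly the fibres of the members of $\E$. The class $\E$ is \emph{saturated} if, for each $P\to Q$ in $\E$ with $P\in\F$, also $Q\in\F$.
\end{defi}

Let $\mathbb{E}_p$ be the category whose objects are the finite posets, and in which a morphism from $P$ to $Q$ is a convex subset $P'\subseteq P$ with a map $P'\to Q$ in $\E$. The closure conditions allow us to compose these as partial maps.

\begin{defi}
An \emph{$\E$-hereditary species} is a functor $H\colon\mathbb{E}_p\to\mathbf{Grpd}$. Its \emph{support} is the class of posets $P$ with $H[P]$ non-empty. For $x\in H[P]$ we write $x|C$ for the restriction to a convex subset, and $f_!x$ for the image under $f\in\E$.
\end{defi}

The support is closed under convex subposets and under images of maps in $\E$. The terminal species is supported on all posets.

\begin{exa}\label{exa:classes}
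The quotient maps form a saturated hereditary class $\cQ$. So do the two classes of~\cite{CF}. The class $\cK$ of \emph{contractions} consists of the quotient maps with connected fibres. The class $\cD$ of \emph{collapse maps} consists of the monotone surjections such that $f(p)<f(p')$ implies $p<p'$.

The directed hereditary species of \cite[\S9]{CF} are the $\cD$-hereditary species. The connected directed hereditary species of \cite[\S2]{CF} are defined on connected posets only. They extend to $\cK$-hereditary species by taking the product over the components, because the preimage of a component under a contraction is connected.
\end{exa}

\heading{Running example, part I: graphs and forests}

Let $H[P]$ be the set of acyclic simple directed graphs on $P$ that generate its order. A path between two elements of a convex subset stays in that subset, so induced subgraphs define restrictions. Along a quotient map we take the image graph and delete its loops. This is a $\cQ$-hereditary species. A hereditary species in Schmitt's sense is also $\cQ$-hereditary, if we give it the empty value on non-discrete posets.

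A \emph{forest} is a poset in which the elements above any given element form a chain. If the maps of $\E$ send forests to forests, there is a species with one structure on each forest and none on other posets. For $\E=\cK$ this is the running example of~\cite{CF}.

\heading{The operations associated with a species}

Let $\E(P)$ be the finite set of maps in $\E$ with source $P$, up to isomorphism under $P$. Let $C_H$ be the vector space on the isomorphism classes of pairs $(P,x)$ with $x\in H[P]$. As in~\cite{GKT2} it is a coalgebra, with
\[
\Delta(P,x)=\sum_{\text{cuts }(P_1,P_2)}(P_1,x|P_1)\otimes(P_2,x|P_2)
\]
and with counit $1$ if $P$ is empty and $0$ otherwise. Let $A_H$ be the symmetric algebra of $C_H$. Let $B_H$ be the polynomial algebra on the classes $(P,x)$ with $P\in\F$. Define $\gamma\colon C_H\to B_H\otimes C_H$ by
\begin{equation}\label{eq:gamma}
\gamma(P,x)=\sum_{(f\colon P\to Q)\in\E(P)}\ \prod_{q\in Q}(P_q,x|P_q)\otimes(Q,f_!x).
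\end{equation}
Define an algebra map $\delta\colon B_H\to B_H\otimes B_H$ by the same formula, keeping the terms with $Q\in\F$. Its counit is to be $1$ on the generators with $|P|=1$ and $0$ on the others. Saturation says exactly that no term is discarded, so that $\gamma$ extends $\delta$.

\section{The layering property}\label{sec:layer}

In this section $\E$ is a hereditary class, and $\cP$ is the support of an $\E$-hereditary species $H$.

\begin{defi}
The class $\E$ is \emph{layered on $\cP$} if, for each $P\in\cP$ and each layering $\ell$ of $P$ with layers in $\F$, exactly one $\ell$-map belongs to $\E$. It is \emph{layered} if this holds for all posets.
\end{defi}

If $\E$ is layered on $\cP$, then a bijection in $\E$ with source in $\cP$ is an isomorphism. Indeed it is an $\ell$-map for a layering by singletons, and so is an isomorphism.

The next two lemmas play the roles of Lemmas 7.6 and 3.6 of~\cite{CF}, which follow the method of Carlier~\cite{Car}. The second is a form of the blow-up axiom for operadic categories (compare~\cite{Hac}).

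\begin{lem}\label{lem:cuts}
Suppose that $\E$ is layered on $\cP$, and let $P\in\cP$. Restriction is a bijection from the pairs consisting of $f\in\E(P)$ and a cut of its target to the triples consisting of a cut $(P_1,P_2)$ of $P$ and maps $f_1\in\E(P_1)$, $f_2\in\E(P_2)$.
\end{lem}

\begin{proof}
Given a triple, write $f_i$ as an $\ell_i$-map, and let $\ell$ be the concatenation of $\ell_1$ and $\ell_2$. The map in any preimage of the triple is an $\ell$-map, so there is at most one preimage. Conversely, let $f$ be the $\ell$-map in $\E$. The two segments form a cut of its target. The restrictions of $f$ are $\ell_i$-maps in $\E$, so they are the $f_i$.
\end{proof}

For $f\colon P\to Q$ in $\E$, let $\Fact(f)$ be the set of isomorphism classes of factorisations $P\to W\to Q$ of $f$ into two maps of $\E$. Factorisations have no non-trivial automorphisms, since $P\to W$ is surjective.

\begin{lem}\label{lem:fibres}
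Suppose that $\E$ is layered on $\cP$, and let $f\colon P\to Q$ be in $\E$ with $P\in\cP$. Then restriction $\Fact(f)\to\prod_{q\in Q}\Fact(P_q\to\pt)$ is a bijection.
\end{lem}

\begin{proof}
Let $h_q\colon P_q\to W_q$ be maps in $\E$ with $W_q\in\F$. Choose linear extensions of $Q$ and of each $W_q$. The fibres of all the $h_q$, in lexicographic order, form a layering $\ell$ of $P$. If a factorisation $f=gh$ restricts to the $h_q$, then $h$ is an $\ell$-map. This proves injectivity.

Conversely, let $h\colon P\to W$ be the $\ell$-map in $\E$. By uniqueness it restricts to $h_q$ on each $P_q$. The $W_q$ form a layering $\ell'$ of $W$, and $W\in\cP$. Let $g$ be the $\ell'$-map in $\E$. Then $gh$ and $f$ are maps in $\E$ for the same layering of $P$, so $gh=f$.
\end{proof}

We now show that the layering property is necessary. Equation~\eqref{eq:coint} only compares numbers of terms, so this requires an argument.

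\begin{lem}\label{lem:necessary}
If \eqref{eq:coint} holds on $C_H$, then $\E$ is layered on $\cP$.
\end{lem}

\begin{proof}
Let $P\in\cP$, and let $\mu(\ell)$ be the number of $\ell$-maps in $\E$. Iterate \eqref{eq:coint} to obtain the corresponding identity for the $n$-fold comultiplication. Apply it to a structure on $P$, forget the $H$-structures, and take the coefficient of $\pt^{\otimes n}$. On the left each $f\in\E(P)$ with $n$ fibres is counted once for each linear extension of its target. We obtain
\begin{equation}\label{eq:count}
\sum_\ell\mu(\ell)\,P_1\cdots P_n=\sum_\ell P_1\cdots P_n
\end{equation}
in the polynomial algebra on $\F$, where $\ell=(P_1,\dots,P_n)$ runs over the layerings of $P$ with layers in $\F$. It therefore suffices to prove that $\mu(\ell)\le1$ always.

Take first $n=2$. Fix $A,B\in\F$, and consider the cuts of $P$ that contribute to the monomial $AB$. If $P\not\cong A\sqcup B$, each of them has a relation between its layers. The target of an $\ell$-map must then be a chain, so $\mu(\ell)\le1$.

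If $P\cong A\sqcup B$, counting relations shows that none of these cuts has a relation between its layers. They therefore come in pairs $(P_1,P_2)$, $(P_2,P_1)$. There are three orders on the set of two blocks $A$, $B$: the discrete one and two chains. Let $e_0,e_1,e_2\in\{0,1\}$ record whether the corresponding maps out of $A\sqcup B$ lie in $\E$. On each pair of cuts $\mu$ takes the values $e_0+e_1$ and $e_0+e_2$. So \eqref{eq:count} gives $2e_0+e_1+e_2=2$. Hence $(e_0,e_1,e_2)$ is $(1,0,0)$ or $(0,1,1)$, and both values are $1$.

For general $n$, suppose that $\E$ contains $\ell$-maps with different targets $Q$ and $Q'$. Choose $i<j$ on which the two orders disagree, with $j-i$ minimal. Say $i<j$ holds in $Q$, so that $i,j$ are incomparable in $Q'$. By minimality $i\lessdot j$ in $Q$. Thus $\{i,j\}$ is convex in both. Restriction gives two $(P_i,P_j)$-maps in $\E$ out of a convex subposet of $P$, contradicting the case $n=2$.
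\end{proof}

\heading{Two kinds of fibres}

By a \emph{pair} we mean two disjoint classes $(\N,\cS)$ of non-empty posets, with $\pt\in\N$.

\begin{defi}\label{defi:ENS}
The class $\E(\N,\cS)$ consists of the monotone surjections $f\colon P\to Q$ such that:
\begin{enumerate}
\item every fibre lies in $\N\cup\cS$;
\item if $P_q\in\cS$, then $q$ is a post of $Q$;
\item every cover $q\lessdot q'$ with $P_q,P_{q'}\in\N$ lifts.
\end{enumerate}
\end{defi}

This class contains the isomorphisms and is closed under convex restriction. It determines the pair: $A\to\pt$ belongs to it if and only if $A\in\N\cup\cS$, and $A\sqcup\pt\to\pt\sqcup\pt$ belongs to it if and only if $A\in\N$.

\begin{lem}\label{lem:ENS}
Let $\ell=(P_1,\dots,P_n)$ have layers in $\N\cup\cS$. Exactly one $\ell$-map lies in $\E(\N,\cS)$. Its target is generated by the relations $i<j$ such that some element of $P_i$ is below some element of $P_j$, or one of $P_i,P_j$ lies in $\cS$.
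\end{lem}

\begin{proof}
An $\ell$-map satisfies (2) if and only if its target contains all the listed relations. It satisfies (3) if and only if every cover of its target is listed.
\end{proof}

The pair \emph{associated with} $\E$ is defined by
\[
\N=\{A\in\F \mid A\sqcup\pt\to\pt\sqcup\pt\text{ lies in }\E\},\qquad \cS=\F\setminus\N .
\]

\begin{propo}\label{propo:structure}
Let $(\N,\cS)$ be associated with $\E$. Then $\E$ is layered on $\cP$ if and only if $\E$ and $\E(\N,\cS)$ contain the same maps with source in $\cP$.
\end{propo}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:ENS}. Suppose that $\E$ is layered on $\cP$. Let $A,B\in\F$ with $A\sqcup B\in\cP$. We claim that the $(A,B)$-map in $\E$ has discrete target if and only if $A,B\in\N$.

Take the layering of $A\sqcup B$ consisting of $A$ followed by the singletons of $B$ along a linear extension. Let $h\colon A\sqcup B\to W$ be its map in $\E$. The image $a$ of $A$ is minimal, and $h$ identifies $B$ with $W\setminus\{a\}$. If $A\in\N$, there is no cover $a\lessdot b$, since restricting to it would give a second $(A,\{b\})$-map in $\E$. So $W=\pt\sqcup B$. If $A\in\cS$, no $b$ is incomparable with $a$, since restricting to $\{a,b\}$ would show that $A\in\N$. So $W=\pt\oplus B$. Now the $(\{a\},B)$-map $g$ in $\E$ has discrete target if and only if $W=\pt\sqcup B$ and $B\in\N$. Since $gh$ is the $(A,B)$-map in $\E$, the claim follows.

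Let $f\in\E$ have source in $\cP$. The claim, applied to the restrictions of $f$ to incomparable pairs, gives condition (2). Applied to the restrictions to covers that do not lift, it gives (3). So $f\in\E(\N,\cS)$. Both classes contain exactly one map for each layering with layers in $\F$, so they agree.
\end{proof}

\begin{propo}\label{propo:closed}
The class $\E(\N,\cS)$ is hereditary if and only if the following holds for each of its maps $h\colon P\to W$ with $W\in\N\cup\cS$:
\begin{equation}\label{eq:closed}
P\in\N\ \text{ if $W$ and all fibres of $h$ are in $\N$,}\qquad P\in\cS\ \text{ otherwise.}
\end{equation}
\end{propo}

\begin{proof}
Only closure under composition is in question. Assume \eqref{eq:closed}, and let $h\colon P\to W$ and $g\colon W\to Q$ be in the class. Apply \eqref{eq:closed} to the restrictions $P_q\to W_q$. It shows that $P_q\in\N\cup\cS$. If $P_q\in\cS$, then $W_q\in\cS$, or $P_y\in\cS$ for some $y\in W_q$. In both cases $q$ is a post, since monotone surjections preserve posts. If $q\lessdot q'$ and $P_q,P_{q'}\in\N$, then $W_q$, $W_{q'}$ and the fibres of $h$ over them are in $\N$. The cover therefore lifts to a cover of $W$, and from there to $P$. Hence $gh$ is in the class.

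Conversely, suppose that the class is closed under composition. Composing $h$ with $W\to\pt$ shows that $P\in\N\cup\cS$. Write $h$ as an $\ell$-map, and append a singleton $\{z\}$ to $\ell$ to obtain a layering of $P\sqcup\pt$. Let $h'\colon P\sqcup\pt\to W'$ be its map in the class. By Lemma~\ref{lem:ENS}, $W'$ is $W$ with a new element $z$, which is isolated if and only if all fibres of $h$ are in $\N$. The $(W,\{z\})$-map $g'$ in the class has discrete target if and only if $z$ is isolated and $W\in\N$. But $g'h'$ is the $(P,\{z\})$-map in the class, whose target is discrete if and only if $P\in\N$.
\end{proof}

\section{Species as decomposition spaces, comodule bialgebras and operadic categories}\label{sec:main}

Let $\E$ be a hereditary class and $H$ an $\E$-hereditary species. We use a strict model of the simplicial groupoid of~\cite{Car,CF}.

\begin{cons}
An object of $\mathbf{H}_n$ is a chain $X_0\to\dots\to X_n$ of surjections of finite sets, with the following data for each $z\in X_n$: orders on the fibres $X_{i,z}$ such that the maps $X_{0,z}\to\dots\to X_{n,z}=\pt$ lie in $\E$, and an $H$-structure on $X_{0,z}$. Morphisms are isomorphisms of these data.

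A monotone map $\alpha\colon[m]\to[n]$ sends this object to $X_{\alpha(0)}\to\dots\to X_{\alpha(m)}$. For $y\in X_{\alpha(m)}$ over $z$, the fibre $X_{\alpha(i),y}$ is convex in $X_{\alpha(i),z}$ and receives the induced order. The $H$-structure is restricted to $X_{0,y}$ and pushed to $X_{\alpha(0),y}$. Since $H$ is a functor on $\mathbb{E}_p$, this defines a simplicial groupoid $\mathbf{H}$. Disjoint union of chains makes it monoidal.
\end{cons}

\begin{propo}\label{propo:decomp}
If $\E$ is layered on the support of $H$, then $\mathbf{H}$ is a monoidal decomposition space, with incidence comultiplication $\delta$.
\end{propo}

\begin{proof}
The homotopy fibre of an inner face map $d_i$ over a simplex $Y$ is the discrete set $\prod_z\Fact(Y_{i-1,z}\to Y_{i,z})$, where $z$ runs over the last set of $Y$. In the first square of \eqref{eq:squares} the two fibres to be compared are the same set. In the second, Lemma~\ref{lem:fibres} identifies both with $\prod_{q\in Y_i}\Fact(Y_{i-1,q}\to\pt)$, compatibly with the comparison map. So $\mathbf{H}$ is a decomposition space.

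These fibres are products over $z$. A degeneracy map is equivalent to the inclusion of the components in which a given map of the chain is bijective, and this is also checked for each $z$ separately. Hence the monoidal structure is culf. Finally, the fibre of $d_1\colon\mathbf{H}_2\to\mathbf{H}_1$ over $(P,x)$ is $\Fact(P\to\pt)$, and $d_2$, $d_0$ return the two factors of $\delta(P,x)$.
\end{proof}

Recall from \cite[\S1]{BM} that an operadic category has chosen local terminal objects, a cardinality functor to the skeleton of finite sets, and fibres. The axioms require the chosen objects to have cardinality one, and the fibres of identities to be chosen objects. They also require the fibres to form functors on the slice categories, lifting those of finite sets and equal to the domain functor over a chosen object. Finally, fibres of fibres must be the corresponding fibres, both on objects and on morphisms. A simplicial formulation is given in~\cite{BKW}. This part of the theorem needs no condition on $\E$.

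\begin{propo}\label{propo:operadic}
For every hereditary class $\E$ there is a functor from set-valued $\E$-hereditary species to operadic categories.
\end{propo}

\begin{proof}
We argue as in~\cite{Car}. The objects are the pairs $(P,x)$ where $P\in\F$ has underlying set $\{1,\dots,n\}$. The morphisms $(P,x)\to(Q,y)$ are the $f\in\E$ with $f_!x=y$, and the cardinality is the underlying set. The image of $x$ in $H[\pt]$ is preserved by morphisms, so each component contains exactly one object $(\pt,y)$, which is terminal in it. The $i$th fibre of $f$ is $(P_i,x|P_i)$, relabelled in increasing numerical order. A morphism over $(Q,y)$ restricts to morphisms between fibres, because $\E$ is hereditary and $H$ is a functor.

The axioms on objects hold because restriction to the whole poset is the identity, and restricting twice is the same as restricting once. The axioms on morphisms follow from those for finite sets, because the cardinality functor is faithful. A map of species preserves all these data.
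\end{proof}

\begin{teo}\label{teo:main}
Let $\E$ be a hereditary class, with associated pair $(\N,\cS)$, and let $H$ be an $\E$-hereditary species. The following are equivalent.
\begin{enumerate}
\item $\mathbf{H}$ is a monoidal decomposition space, $(B_H,\delta)$ is a bialgebra, and $\gamma$ makes $A_H$ a comodule bialgebra over $B_H$.
\item Equation \eqref{eq:coint} holds on $C_H$.
\item $\E$ is layered on the support of $H$.
\item $\E$ and $\E(\N,\cS)$ contain the same maps with source in the support of $H$.
\end{enumerate}
These conditions hold for every $H$ if and only if $\E$ is layered. The layered hereditary classes are exactly the classes $\E(\N,\cS)$ for the pairs satisfying \eqref{eq:closed}.
\end{teo}

\begin{proof}
Clearly (1) implies (2). Lemma~\ref{lem:necessary} shows that (2) implies (3), and (3) is equivalent to (4) by Proposition~\ref{propo:structure}.

Assume (3). Proposition~\ref{propo:decomp} gives the statement about $\mathbf{H}$. The terms of $(\id\otimes\gamma)\gamma(P,x)$ are indexed by $f\in\E(P)$ and an element of $\Fact(f)$. Those of $(\delta\otimes\id)\gamma(P,x)$ are indexed by $f$ and an element of $\prod_q\Fact(P_q\to\pt)$. Lemma~\ref{lem:fibres} matches the indices, and matched terms are equal by the functoriality of $H$. Keeping only the $f$ with target in $\F$ proves that $\delta$ is coassociative. The counit laws hold because the identity is the only bijection in $\E(P)$, and because $P\in\F$ has exactly one map to $\pt$. In the same way Lemma~\ref{lem:cuts} matches the terms on the two sides of \eqref{eq:coint}. Lastly, $(\id\otimes\epsilon)\gamma=\epsilon\cdot1$, since only the empty poset maps to the empty poset. So $C_H$ is a comodule coalgebra, and (1) follows.

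The final assertions follow by considering the terminal species and using Lemma~\ref{lem:ENS} and Proposition~\ref{propo:closed}.
\end{proof}

\begin{rema}
The contractions are $\E(\N,\emptyset)$ with $\N$ the connected posets. For a species extended from connected posets as in Example~\ref{exa:classes}, disjoint union makes $C_H$ an algebra isomorphic to $B_H$, and $\Delta$ and $\gamma$ are multiplicative. So $C_H$ is itself a comodule bialgebra, and we recover Propositions 6.2, 7.8 and 8.10 of~\cite{CF}. If instead $\F$ consists of all non-empty posets and $H[\emptyset]$ is a point, we may identify the empty structure with the unit of $A_H$. Again the two bialgebras then have the same underlying algebra.
\end{rema}

\begin{coro}\label{coro:collapse}
A $\cD$-hereditary species satisfies \eqref{eq:coint} if and only if every poset in its support is a chain or is discrete.
\end{coro}

\begin{proof}
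The order on the target of a collapse map is determined by the source, so at most one $\ell$-map lies in $\cD$. For chains and discrete posets there clearly is one.

Conversely, suppose that $\cD$ is layered on the support, and let $P$ belong to it. Then every cut satisfies $P=P_1\sqcup P_2$ or $P=P_1\oplus P_2$. If $P$ is not discrete, choose a minimal element $a$ that is not isolated. The cut with $P_1=\{a\}$ shows that $a$ is least. So $P$ is connected, and every cut is an ordinal sum. If $y\not\le x$, the cut with $P_1=\{p\mid p\le x\}$ now gives $x<y$. Hence $P$ is a chain.
\end{proof}

\begin{exa}
Let $V=\pt\oplus D_2$. It has two cuts with layers $[1]$ and $\pt$, but no collapse map with these fibres. When \eqref{eq:coint} is evaluated on $V$, the term $([1]\cdot\pt)\otimes\pt\otimes\pt$ thus has coefficient $0$ on the left and $2$ on the right. So the terminal species is a counterexample to \cite[Proposition 9.21]{CF}.
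\end{exa}

\heading{Running example, part II: graphs and forests}

The class $\cQ$ is $\E(\N,\emptyset)$ with $\N$ all non-empty posets. Theorem~\ref{teo:main} therefore applies to acyclic directed graphs and to all of Schmitt's species. The first of these is a variant, with not necessarily connected blocks, of a construction of Manchon~\cite{Man}.

Now suppose that the maps of $\E$ send forests to forests, and that the species of forests satisfies \eqref{eq:coint}. No forest $B$ lies in $\cS$, for otherwise $\E$ would contain a map $B\sqcup D_2\to V$, and $V$ is not a forest. No disconnected forest $B_1\sqcup B_2$ lies in $\N$, for otherwise $\E$ would contain a map $(B_1\oplus\pt)\sqcup(B_2\oplus\pt)\to V$. So every map of $\E$ out of a forest is a contraction. If all trees lie in $\F$, we obtain exactly the comodule bialgebra of~\cite{CEM}. In any case $D_2\notin\F$. Thus no single class serves both the forests and Schmitt's species, which explains why two variants were needed in~\cite{CF}.

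\section{The classification of saturated classes}\label{sec:list}

For a pair $(\N,\cS)$ put $\F=\N\cup\cS$. By Proposition~\ref{propo:closed}, $\E(\N,\cS)$ is a saturated hereditary class if and only if each of its maps $h\colon P\to W$ satisfies
\begin{equation}\label{eq:sat}
\begin{aligned}
P\in\F&\iff W\in\F,\\
P\in\N&\iff W\text{ and all fibres of $h$ are in }\N.
\end{aligned}
\end{equation}
Until Theorem~\ref{teo:list} we fix such a pair. For $k\ge1$, let $\Pos_k$ be the class of non-empty posets of degree divisible by $k$. Let $\Con_k$ and $\Dis_k$ consist of its connected and its discrete members.

Let $\approx$ be the equivalence relation on posets generated by the maps of $\E(\N,\cS)$. It preserves membership of $\F$. Let $\sim$ be the finer relation generated by the quotient maps with fibres in $\N$. It preserves membership of $\N$ and of $\cS$, and $P\sim P'$ implies $P\sqcup X\sim P'\sqcup X$.

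If $(L,B,U)$ is a layering of $P$ with $B\in\cS$, the evident map $P\to L\oplus\pt\oplus U$ lies in $\E(\N,\cS)$. Hence
\begin{equation}\label{eq:Smove}
P\approx L\oplus\pt\oplus U\qquad\text{and}\qquad P\notin\N .
\end{equation}

We will use the following consequence of division with remainder. Suppose that $0\in I\subseteq\mathbb{N}$, and that $n\in I\Leftrightarrow n+a\in I$ for all $a\in I$ and $n\in\mathbb{N}$. Then $I=k\mathbb{N}$ for some $k\ge0$. This applies to the degrees of the chains in $\N$, of the chains in $\F$, and of the discrete posets in $\N$. Indeed we can apply \eqref{eq:sat} to the maps $[n+a]\to[n]$ and $D_{n+a+1}\to D_{n+1}$ that shrink a single convex subset.

\heading{Classes with a non-discrete poset in $\N$}

\begin{lem}\label{lem:star}
If $\N$ contains a non-discrete poset, then any two connected posets of the same degree are related by $\sim$.
\end{lem}

\begin{proof}
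We regard a poset as a directed graph, with an arrow for each strict relation, and use the following observation. Let $\Gamma$ be a directed graph and $G$ a set of vertices. Suppose that the subgraph induced on $G$ is acyclic, and so is the graph obtained by shrinking $G$ to a vertex and deleting loops. Then no path leaves $G$ and returns to it. So $\Gamma$ is acyclic, and shrinking is a quotient map of the generated posets, with fibre generated by the subgraph on $G$.

Fix $G\in\N$ with elements $g<m$, where $m$ is maximal. Let $u\lessdot v$ be a cover in any poset $P$. Form a graph $\Gamma$ from the disjoint union of $P\setminus\{u\}$ and $G$ by adding the arrows
\[
x\to g\quad(x<u),\qquad g\to x\quad(u<x,\ x\ne v),\qquad y\to v\quad(y\in G,\ y<m).
\]
Shrinking $G$ gives back $P$. The set $G'=(G\setminus\{m\})\cup\{v\}$ induces another copy of $G$. Shrinking $G'$ to a vertex $*$ gives a graph that generates $P/\{u,v\}$, together with one more vertex $m$ and one more arrow $*\to m$. By the observation, the poset generated by $\Gamma$ is related by $\sim$ to both results.

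Write $P\langle u,r\rangle$ for $P$ with $r$ new maximal elements, each covering only $u$. We have shown that $P\sim(P/e)\langle *,1\rangle$ for every cover $e$ of every poset $P$. Now let $P$ be connected with $|P|>1$, let $u\in P$, and choose a cover $e$ containing $u$. It is still a cover in $P\langle u,r\rangle$, so
\[
P\langle u,r\rangle\sim(P/e)\langle *,r+1\rangle .
\]
Since $P/e$ is connected, iteration gives $P\sim\pt\oplus D_{\deg P}$.
\end{proof}

\begin{propo}\label{propo:case1}
If $\N$ contains a non-discrete poset, then $\cS$ is empty, and $\N$ is $\Con_k$ or $\Pos_k$ for some $k\ge1$.
\end{propo}

\begin{proof}
Let $G=G_1\sqcup G_2\in\N$ have degree $d$, where $G_1$ is connected with at least two elements and $G_2$ may be empty. Substitute $G$ for one element of $G_1$, giving each new element all the relations of the old one. The result is connected, has degree $\deg G_1+d$, and is related to $G_1$ by $\sim$. Lemma~\ref{lem:star} gives $G_1\sim G_1\oplus[d-1]$. Hence
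\[
G\sim(G_1\oplus[d-1])\sqcup G_2\sim[d],
\]
where the second step shrinks the convex subset $G_1\sqcup G_2$. So the degrees of the chains in $\N$ form a set $k\mathbb{N}$ with $k\ge1$. By Lemma~\ref{lem:star}, the connected members of $\N$ are those of $\Con_k$. Moreover, connected posets whose degrees are congruent modulo $k$ are related by $\sim$.

Every poset $P$ is a convex subposet of some $P\oplus[n]\in\Con_k$, so $\cS$ is empty by \eqref{eq:Smove}. If $P\in\N$, then the connected poset $P\oplus[k-1]$ is related to $[k]$, so $k$ divides $\deg P$. Thus $\Con_k\subseteq\N\subseteq\Pos_k$, and $\sim$ preserves degrees modulo $k$.

Suppose that $\N$ contains $E_1\sqcup E_2$ with both parts non-empty. Let $P\in\Pos_k$ have two distinct components. Up to $\sim$, we can replace them by $E_1\oplus[n_1]$ and $E_2\oplus[n_2]$ for suitable $n_1,n_2\ge0$. Shrinking the convex subset $E_1\sqcup E_2$ then lowers the number of components. By induction $P\in\N$, so $\N=\Pos_k$.
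\end{proof}

\heading{Classes with only discrete posets in $\N$}

\begin{propo}\label{propo:case2}
Suppose that $\N\ne\{\pt\}$ consists of discrete posets. Then $\N=\Dis_k$ for some $k\ge1$. Moreover $\cS$ is empty, or equals $\Pos_l\setminus\Dis_l$ for a divisor $l$ of $k$.
\end{propo}

\begin{proof}
The degrees occurring in $\N$ form a set $k\mathbb{N}$ with $k\ge1$, which gives the first assertion. Every discrete poset is convex in a member of $\Dis_k$, so by \eqref{eq:Smove} no member of $\cS$ is discrete.

Let $P$ be non-discrete. Let $R$ be the disjoint union of $r$ copies of $[1]$ and $s$ points, where $r$ is at least the number of covers of $P$, $s\ge k|P|$, and $2r+s\equiv|P|\pmod k$. Map the copies of $[1]$ to covers of $P$, reaching all covers. Using at most $k$ of the isolated points for each fibre, make every fibre non-empty and of degree divisible by $k$. The number of remaining points is divisible by $k$, and we add them to one fibre. We obtain a quotient map $R\to P$ with fibres in $\Dis_k$. The same $R$ can be used for any two non-discrete posets with congruent degrees, so these are related by $\sim$.

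Hence $\cS$ consists of the non-discrete posets with degree in some subset $J\subseteq\mathbb{Z}/k$. Let $B\in\cS$, and let $n\ge1$ represent an element of $J$. By \eqref{eq:Smove}, $B\oplus[n-1]\approx[n]$, so $\deg B+n$ lies in $J$. Thus $J$ is closed under addition, and is either empty or a subgroup.
\end{proof}

\begin{propo}\label{propo:case3}
Suppose that $\N=\{\pt\}$. If no member of $\cS$ has a post, then no member of $\cS$ is a proper convex subposet of another. Otherwise there is $l\ge1$ such that $\cS\subseteq\Pos_l$, and $\cS$ contains each member of $\Pos_l\setminus\{\pt\}$ that has a post or has a convex subposet in $\cS$.
\end{propo}

\begin{proof}
If $B\in\cS$ is a proper convex subposet of $P\in\cS$, then \eqref{eq:Smove} gives a member of $\F\setminus\{\pt\}=\cS$ with a post. This proves the first assertion.

Now fix $B\in\cS$. For any poset $X$ with a cut $(L,U)$, two applications of \eqref{eq:Smove} give
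\[
B\sqcup X\approx L\oplus\pt\oplus U\approx B\sqcup L\sqcup U .
\]
If $X$ is not discrete, the cut can be chosen so that $L\sqcup U$ has fewer relations than $X$. By induction $B\sqcup X\approx B\sqcup D_{|X|}$. It follows that all posets of degree $n$ with a post are related by $\approx$ to $B\sqcup D_n$, and hence to $[n]$.

Suppose that some member of $\cS$ has a post. Then the degrees of the chains in $\F$ form a set $l\mathbb{N}$ with $l\ge1$, and a poset with a post lies in $\F$ if and only if $l$ divides its degree. For $B\in\cS$ the poset $B\oplus[l-1]$ has a post and is related to $[l]$, so $l$ divides $\deg B$. Finally, let $P\in\Pos_l$ have a convex subposet in $\cS$. The poset $L\oplus\pt\oplus U$ in \eqref{eq:Smove} has degree divisible by $l$, so $P\in\cS$.
\end{proof}

\begin{teo}\label{teo:list}
The saturated hereditary classes for which the conditions of Theorem~\ref{teo:main} hold for every species are exactly the classes $\E(\N,\cS)$ for the following pairs, where $k,l\ge1$.
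\begin{enumerate}
\item $\N=\Pos_k$ and $\cS=\emptyset$.
\item $\N=\Con_k$ and $\cS=\emptyset$.
\item $\N=\Dis_k$ and $\cS=\emptyset$.
\item $\N=\Dis_k$ and $\cS=\Pos_l\setminus\Dis_l$, where $l$ divides $k$.
\item $\N=\{\pt\}$, and $\cS$ is a subclass of $\Pos_l\setminus\{\pt\}$ containing each member of $\Pos_l\setminus\{\pt\}$ that has a post or has a convex subposet in $\cS$.
\item $\N=\{\pt\}$, and $\cS$ is a possibly empty class of non-empty posets without posts, none of which is a proper convex subposet of another.
\end{enumerate}
\end{teo}

\begin{proof}
By Theorem~\ref{teo:main} and Propositions \ref{propo:case1}, \ref{propo:case2} and \ref{propo:case3}, there are no other classes. We check \eqref{eq:sat} for a map $h\colon P\to W$ in each listed class, using \eqref{eq:deg}.

Suppose that all fibres of $h$ are in $\N$, so that $h$ is a quotient map. In cases (5) and (6) it is an isomorphism. In cases (1)--(4) we have $\deg P\equiv\deg W\pmod k$. If the fibres are connected, then $P$ is connected if and only if $W$ is. If they are discrete, then $P$ is discrete if and only if $W$ is. This gives \eqref{eq:sat}.

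Suppose that some fibre $B$ is in $\cS$. Then $P\notin\N$ and $W$ has a post. In cases (4) and (5) we have $\deg P\equiv\deg W\pmod l$, and each of $P$, $W$ lies in $\F$ if and only if $l$ divides its degree. In case (6), $W\in\F$ if and only if $W=\pt$. This is equivalent to $P=B$, and hence to $P\in\F$.
\end{proof}

\begin{coro}\label{coro:four}
Let $\E$ be a hereditary class whose terminal species satisfies \eqref{eq:coint}. If $\F$ is the class of connected posets, then $\E=\cK$. If $\F$ is the class of all non-empty posets, then $\E$ is one of
\[
\cQ=\E(\Pos_1,\emptyset),\quad \cM=\E(\Dis_1,\Pos_1\setminus\Dis_1),\quad \cL=\E(\{\pt\},\Pos_1\setminus\{\pt\}).
\]
For each of these four classes, every species satisfies the conditions of Theorem~\ref{teo:main}.
\end{coro}

\begin{proof}
In both situations $\E$ is saturated, so we consult the list. Since $[1]\in\F$, case (6) is excluded, and $l=1$ in cases (4) and (5). In those two cases $\F$ then contains the disconnected poset $[1]\sqcup\pt$. The assertions follow.
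\end{proof}

\begin{exa}
For the terminal species, the terms of $\gamma$ whose target has two elements are as follows. They show that the three classes give different comultiplications.
\[
\begin{array}{c|c|c}
 & D_3 & [1]\sqcup\pt\\ \hline
\cQ & 3\,(D_2\cdot\pt)\otimes D_2 & ([1]\cdot\pt)\otimes D_2+2\,(D_2\cdot\pt)\otimes[1]\\
\cM & 3\,(D_2\cdot\pt)\otimes D_2 & 2\,([1]\cdot\pt)\otimes[1]+2\,(D_2\cdot\pt)\otimes[1]\\
\cL & 6\,(D_2\cdot\pt)\otimes[1] & 2\,([1]\cdot\pt)\otimes[1]+2\,(D_2\cdot\pt)\otimes[1]
\end{array}
\]
The maps of $\cQ$ or $\cM$ out of a discrete poset are the surjections onto discrete posets. Both classes therefore extend the theory of Schmitt and Carlier.
\end{exa}

\section{Weighted comodule bialgebras}\label{sec:weights}

We now let the sum \eqref{eq:gamma}, for the terminal species, run over all monotone surjections $f$, with coefficients $w(f)$. The conditions below are \eqref{eq:coint} and coassociativity, written for posets with labelled elements, as in~\cite{Foi1}. Summing them gives the same identities for isomorphism classes.

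\begin{defi}
A \emph{weighting} is an isomorphism-invariant function $w$ from monotone surjections to $\mathbb{R}_{\ge0}$, equal to $1$ on identities, with the following properties.
\begin{enumerate}
\item[(W1)] Let $(P_1,P_2)$ be a cut of $P$, with monotone surjections $f_i\colon P_i\to Q_i$. Then $\sum w(f)=w(f_1)w(f_2)$. The sum is over the posets $Q$ with cut $(Q_1,Q_2)$ for which the induced map $f\colon P\to Q$ is monotone.
\item[(W2)] Let $f\colon P\to Q$ and $h_q\colon P_q\to W_q$, for $q\in Q$, be monotone surjections. Then $\sum w(h)w(g)=w(f)\prod_q w(h_q)$. The sum is over the orders $W$ on the disjoint union of the $W_q$ that restrict to the given orders and make the induced maps $h\colon P\to W$ and $g\colon W\to Q$ monotone.
\end{enumerate}
\end{defi}

By Lemmas~\ref{lem:cuts} and~\ref{lem:fibres}, the indicator function $1_\E$ of a saturated layered class is a weighting. For any weighting, (W2) with $Q=W=\pt$ shows that $w(P\to\pt)\in\{0,1\}$. We call $w$ \emph{total} if this value is $1$ for all non-empty $P$.

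By iteration, (W1) holds for layerings of any length. Call $f$ \emph{positive} if $w(f)>0$. Since every convex subset is a layer, convex restrictions of positive maps are positive. If $w(P_i\to\pt)=1$ for all layers of $\ell$, then $w$ is a probability distribution on the $\ell$-maps. In particular positive bijections are isomorphisms. It follows that, for a positive map, every cover between two singleton fibres lifts.

\heading{A one-parameter family}

For $0\le t\le1$ and a monotone surjection $f\colon P\to Q$, put $\tau_{uv}=t^{|P_u||P_v|-1}$, with $0^0=1$. Define
\[
w_t(f)=\prod_{\{u,v\}\text{ incomparable}}\tau_{uv}\ \prod_{u\lessdot v\text{ does not lift}}(1-\tau_{uv}).
\]
Then $w_1=1_{\cQ}$ and $w_0=1_{\cL}$.

\begin{propo}\label{propo:wt}
Each $w_t$ is a total weighting.
\end{propo}

\begin{proof}
Identities and maps to $\pt$ have weight $1$. Let $\ell=(P_1,\dots,P_n)$ have non-empty layers. For each $i<j$ toss an independent coin that fails with probability $\tau_{ij}$. Draw an arrow $i\to j$ if the coin succeeds, or if some element of $P_i$ is below some element of $P_j$. The transitive closure is the target of a random $\ell$-map. It equals a given target exactly when all covers of that target are drawn and none of its incomparable pairs is. So the random $\ell$-map has law $w_t$.

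For (W1), write $f_i$ as an $\ell_i$-map and concatenate the layerings. The sum is the probability that the random map restricts to $f_1$ and $f_2$. These two events depend on disjoint sets of coins, so (W1) holds.

For (W2), form the lexicographic layering $\ell$ as in Lemma~\ref{lem:fibres}, and take a random $\ell$-map $h'\colon P\to W'$. The segments of $\ell$ give a layering of $W'$, with layers of sizes $|W_q|$. A second round of coins gives a random map $W'\to Q'$ for this layering. The sum in (W2) is the probability that $h'$ restricts to all the $h_q$ and that $Q'=Q$. The first event depends only on first-round coins inside the segments, and has probability $\prod_q w_t(h_q)$.

A path in $W'$ projects to a path of segments. Hence $Q'$ is generated by the relations coming from $P$ and the pairs $u<v$ for which some coin between the segments $u$ and $v$ succeeds, in either round. All these coins fail with probability $t^e$, where
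\[
e=|W_u||W_v|-1+\sum_{y\in W_u,\ z\in W_v}\bigl(|P_y||P_z|-1\bigr)=|P_u||P_v|-1 .
\]
So the event $Q'=Q$ has probability $w_t(f)$, and it is independent of the first event.
\end{proof}

\heading{Uniqueness}

Let $w$ be a total weighting. For a non-empty poset $B$ and any poset $X$, put
\[
r(B,X)=w(B\sqcup X\to\pt\sqcup X).
\]
For $w_t$ we have $r(B,X)=t^{|X|\deg B}$. For $1_{\cM}$ we have $r(B,X)=1$ if $B$ is discrete or $X$ is empty, and $r(B,X)=0$ otherwise.

Let $\ell$ be a layering of $P$ whose layers are $B$ and singletons. Let $X_-$ and $X_+$ be the sets of elements before and after $B$. For an $\ell$-map $f$, let $b$ be the image of $B$, and let $M(f)\subseteq P\setminus B$ consist of the elements whose image is incomparable with $b$. Call $M\subseteq P\setminus B$ \emph{free} if no element of $M$ is comparable with an element of $B$, the set $X_-\setminus M$ is downward closed, and $X_+\setminus M$ is upward closed. Each $M(f)$ is free.

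\begin{lem}\label{lem:r}
For every free set $M$, summing over the $\ell$-maps,
\begin{equation}\label{eq:free}
\sum_{M(f)\supseteq M}w(f)=r(B,M).
\end{equation}
Consequently $r$ determines $w$.
\end{lem}

\begin{proof}
Apply (W1) to the layering $(X_-\setminus M,\,B\sqcup M,\,X_+\setminus M)$, with identities on the outer layers and $B\sqcup M\to\pt\sqcup M$ in the middle. The resulting sum equals $r(B,M)$. We show that its positive terms are those of \eqref{eq:free}.

Let $f$ be a positive $\ell$-map with $M(f)\supseteq M$. It is an isomorphism on $X_-$ and on $X_+$, so $(X_-\setminus M,\{b\}\cup M,X_+\setminus M)$ is a layering of its target. As $b$ is isolated in the middle layer, $M$ is convex in the target, and $f$ is an isomorphism on $M$ too. So $f$ occurs in (W1). Conversely, let $f$ be a positive term of (W1). The covers of its target that avoid $b$ lift to $P$, and the others come from $X_-$ or go to $X_+$. So $f$ is an $\ell$-map, and $M(f)\supseteq M$.

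Since covers avoiding $b$ lift, the target of a positive $\ell$-map is generated by the relations of $P$ and those involving $b$. It is thus determined by $M(f)$, in a way that does not depend on $w$. Downward induction on $M$ in \eqref{eq:free} now shows that $r$ determines $w$ on maps with at most one non-singleton fibre. If $f$ has several such fibres, apply (W2) with one of them mapped to $\pt$ and all other $h_q$ identities. This gives $w(f)=\sum w(h)w(g)$, where each $h$ and $g$ has fewer non-singleton fibres than $f$. We conclude by induction.
\end{proof}

\begin{lem}\label{lem:relations}
Let $P$ be non-empty.
\begin{enumerate}
\item $w(f\sqcup\id_X)\,r(W,X)=w(f)\,r(P,X)$ for each monotone surjection $f\colon P\to W$.
\item $r(P,X)\,r(X,\pt)=r(X,P)\,r(P,\pt)$ for non-empty $X$.
\item If $r([1],X)\ne0$, then $r(P,X)=r([1],X)^{\deg P}$.
\item If $r(P,\pt)\in\{0,1\}$, then $r(P,X)=r(P,\pt)$ for all non-empty $X$.
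\item If $P$ has a convex subposet $B$ with $r(B,\pt)=0$, then $r(P,\pt)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply (W2) to $P\sqcup X\to\pt\sqcup X$, with $f$ on the fibre $P$. The only order in the sum is $W\sqcup X$.

(2) By (W2), both sides equal $w(P\sqcup X\to\pt\sqcup\pt)$.

(3) Let $B\subseteq P$ be convex, and suppose that its image $b$ under $f\colon P\to P/B$ is a post, so that $P/B=L\oplus\pt\oplus U$. Apply (W1) to the layering $(L,B\sqcup X,U)$ of $P\sqcup X$, with identities on $L$ and $U$ and $B\sqcup X\to\pt\sqcup X$ in the middle. In a positive term, every cover either lifts, or joins $b$ to $L$ or $U$. So the only possible positive term is $f\sqcup\id_X$, and $w(f\sqcup\id_X)=r(B,X)$. Taking $X$ empty gives $w(f)=1$. By (1),
\[
r(P,X)=r(B,X)\,r(P/B,X).
\]
Put $c=r([1],X)$, and apply this formula to $\pt\oplus P$. Shrinking the least element together with a minimal element of $P$, and repeating, gives $r(\pt\oplus P,X)=c^{|P|}$. Shrinking $P$ gives $r(\pt\oplus P,X)=r(P,X)\,c$. Now divide by $c$.

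(4) The value $0$ follows by restriction. Suppose that $r(P,\pt)=1$, and layer $P\sqcup X$ by $P$ followed by singletons. The $(P,\{x\})$-map onto a chain has weight $0$. So in a positive map the image of $P$ is isolated, and the target is $\pt\sqcup X$.

(5) Since $B$ is a layer of some layering, it is a fibre of some positive map $f\colon P\to W$. The map $f\sqcup\id_\pt$ restricts to $B\sqcup\pt\to\pt\sqcup\pt$, so it has weight $0$. Apply (1).
\end{proof}

\begin{teo}\label{teo:weights}
The total weightings are exactly the $w_t$ for $0\le t\le1$, together with $1_{\cM}$. The only weighting for which $w(P\to\pt)=1$ holds exactly on the connected posets is $1_{\cK}$.
\end{teo}

\begin{proof}
These functions are weightings by Proposition~\ref{propo:wt} and Corollary~\ref{coro:four}. Let $w$ be total. By Lemma~\ref{lem:r} it suffices to determine $r$. Parts (1)--(5) below are those of Lemma~\ref{lem:relations}.

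Put $t=r([1],\pt)$ and $s=r(D_2,\pt)$. The layering $(D_2,\pt)$ of $D_3$ has two maps: one onto $D_2$, of weight $s$, and a map $\phi$ onto $[1]$, of weight $1-s$. For these, part (1) reads
\begin{align}
r(D_2,\pt\sqcup X)\,r(D_2,X)&=s\,r(D_3,X),\label{eq:a}\\
w(\phi\sqcup\id_X)\,r([1],X)&=(1-s)\,r(D_3,X).\label{eq:b}
\end{align}

Suppose that $t>0$. By part (3), $r(P,\pt)=t^{\deg P}$, so $s=t$. If $t=1$, then $r=1$ by part (4), and $w=w_1$. Let $0<t<1$. Part (1), for $[1]\sqcup\pt\to D_2$ and $X=\pt$, gives $r([1],D_2)=t^2$. Part (3) then gives $r(X,D_2)=t^{2\deg X}$ for non-empty $X$, and part (2) gives $r(D_2,X)=t^{|X|}$. So $r(D_3,X)\ne0$ by \eqref{eq:a}, and $r([1],X)\ne0$ by \eqref{eq:b}. By part (3), $r([1],X)=r(D_2,X)$ and $r(P,X)=t^{|X|\deg P}$. Hence $w=w_t$.

Suppose that $t=0$. By parts (5) and (4), $r(P,X)=0$ when $P$ is non-discrete and $X$ is non-empty. If $0<s<1$, then \eqref{eq:b} gives $r(D_3,\pt)=0$, and \eqref{eq:a} gives $r(D_2,D_2)=0$. Layer $D_2\sqcup D_n$ by $D_2$ followed by singletons. By \eqref{eq:free}, the $n$ events $x\in M(f)$, for $x\in D_n$, have probability $s$, and their pairwise intersections have probability $0$. So $ns\le1$ for all $n$, a contradiction. If $s=0$, parts (5) and (4) show that $w=w_0$. If $s=1$, then $r(D_2,X)=1$ for all $X$. Part (1), for $D_2\sqcup D_{n-2}\to D_{n-1}$, gives $r(D_n,X)=r(D_{n-1},X)$. All these values are therefore $1$, and $w=1_{\cM}$.

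Finally, suppose that $w(P\to\pt)=1$ holds exactly on the connected posets. Positive maps then have connected fibres. For a map $h\colon A\sqcup B\to[1]$ with fibres $A$ and $B$, (W2) gives $w(h)\,w([1]\to\pt)=w(A\sqcup B\to\pt)\,w(h)=0$, so $w(h)=0$. Hence positive maps lift all covers, and are contractions. A layering with connected layers has exactly one $\ell$-map in $\cK$, which must then have weight $1$.
\end{proof}

\end{document}
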